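\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}{Example}

\newcommand{\Mod}{\mbox{-Mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathfrak{I}}
\newenvironment{pf}{\par\noindent{\bf Proof.}\ }{\hfill$\Box$\par\bigskip}
\newenvironment{rem}{\par\noindent{\bf Remark.}\ }{\par\bigskip}

\begin{document}

\title[Injective representations and essential extensions]{Injective
representations of infinite quivers via essential extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local description of injective
representations of infinite quivers due to Enochs, Estrada and
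Garc\'{\i}a Rozas. One argument covers every quiver for which this
description is valid. We also shorten the classification of the
indecomposable injective representations of trees.
\end{abstract}
\maketitle

\section{Introduction}

For a finite quiver without oriented cycles, the injectivity of a
representation can be checked one vertex at a time. The module at each
vertex has to be injective, and the arrows leaving that vertex have to
induce a split epimorphism onto the product of the modules at their
targets. Both conditions remain necessary for an arbitrary quiver.
Enochs, Estrada and Garc\'{\i}a Rozas \cite{EEG} call a quiver a source
injective representation quiver when they are also sufficient, over
every ring.

The central result of \cite{EEG} is that this happens for right rooted
quivers (Theorem 4.2 there), for the infinite lines $A_\infty^+$ and
$A_\infty^\infty$ (Theorem 5.3 and Corollary 5.4), and for trees which
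end in finitely many disjoint rays (Corollary 5.5). Three methods are
involved. For a right rooted quiver the representation is decomposed
into a product along a transfinite filtration of the vertices. For
$A_\infty^+$ an injective envelope is computed explicitly and a torsion
free part is split off. In the remaining cases morphisms are extended
backwards from the rays, vertex by vertex.

Holm and J{\o}rgensen \cite[Theorem B]{HJ} later obtained the right
rooted case from a general theorem on cotorsion pairs. That case also
follows from the familiar lifting argument for diagrams on an inverse
category (compare \cite[Section 5.1]{Hovey}), in which a morphism is
built by transfinite recursion from the sinks. Neither approach applies
in the presence of infinite paths. On the negative side, Enochs, Estrada
and \"Ozdemir \cite{EEO} showed that many trees, the binary tree among
them, are not source injective.

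Our aim is to replace these arguments by a single one. Following the
classical idea of Eckmann and Schopf \cite{ES}, we show that a
representation satisfying the two conditions has no proper essential
extension. The proof (Theorem \ref{main}) consists in choosing a direct
complement twice. It needs no filtration of the quiver, no structure
theorem for the representation and no construction of morphisms. Apart
from elementary facts on modules, it uses only the existence of
injective envelopes.

Section \ref{prelim} fixes the notation and proves that the conditions
are necessary. Section \ref{indec} gives a short proof of the
classification of the indecomposable injective representations of trees
\cite[Theorem 3.2]{EEG}. Section \ref{suff} contains the main proof and
is independent of Section \ref{indec}. In Section \ref{nec} we show that
its hypothesis cannot be weakened: \emph{a quiver is source injective if
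and only if it has no oriented cycles and each infinite path meets only
finitely many vertices which emit more than one arrow.} We have not
found this characterization in the literature. Section \ref{appl} treats
barren trees and injective envelopes. There we also point out that
\cite[Corollary 5.5]{EEG} is correct for the trees considered in its
proof, but not for all trees that are barren in the literal sense of the
definition.

\section{Preliminaries}\label{prelim}

Let $R$ be a ring with identity and $Q$ an arbitrary quiver; loops,
multiple arrows and infinite sets of vertices or arrows are allowed. We
write $s(p)$ and $t(p)$ for the source and the target of a path $p$, and
compose paths from right to left. Thus $p$ is an initial segment of
$qp$. Paths are finite, possibly trivial, unless we speak of an
\emph{infinite path} $\cdots a_3a_2a_1$. A vertex is a \emph{sink} if it
emits no arrow and a \emph{branch vertex} if it emits at least two. The
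quiver is \emph{right rooted} if it has no infinite path. It is a
\emph{tree} if it has a vertex, the root, from which there is exactly
one path to each vertex. The $i$th \emph{level} of a tree is the set of
vertices for which this path has length $i$. A \emph{forest} is a
disjoint union of trees.

We denote by $(Q,R\Mod)$ the category of representations of $Q$ by left
$R$-modules. For a representation $\X$ and $x\in\X(s(p))$ we abbreviate
$\X(p)(x)$ to $px$. A submodule $C\subseteq\X(v)$ generates the
subrepresentation whose value at $w$ is $\sum_{p:v\to w}pC$. We put
$$K_\X(v)=\{x\in\X(v):\ ax=0\mbox{ for every arrow $a$ with }s(a)=v\}.$$
Every submodule of $K_\X(v)$ is then a subrepresentation concentrated at
$v$.

Since $(Q,R\Mod)$ is a Grothendieck category, each representation $\X$
has an injective envelope (see \cite[Chapters V and X]{St}). This is an
inclusion $\X\subseteq\M$ with $\M$ injective which is \emph{essential}:
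every nonzero subrepresentation of $\M$ has nonzero intersection with
$\X$. An indecomposable injective object is the envelope of each of its
nonzero subobjects, so any two of these have nonzero intersection.

For a module $A$ let $S_v(A)$ be the representation with
$S_v(A)(w)=\bigoplus_{p:v\to w}A$, where an arrow $a$ carries the
summand indexed by $p$ identically to the one indexed by $ap$ (see
\cite{Mi}). The functor $S_v$ is exact, and restriction to the summand
of the trivial path gives
$$\Hom(S_v(A),\X)\cong\Hom_R(A,\X(v)).$$

The next result is \cite[Proposition 2.1]{EEG}, with an addition that
will be used in Section \ref{nec}.

\begin{prop}\label{local}
Let $\X$ be an injective representation of $Q$. For every vertex $v$:
\begin{enumerate}
\item[i)] the module $\X(v)$ is injective;
\item[ii)] the map $\X(v)\to\prod_{s(a)=v}\X(t(a))$, $x\mapsto(ax)_a$,
is a split epimorphism.
\end{enumerate}
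More generally, $\X(v)\to\prod_j\X(t(q_j))$ is a split epimorphism for
any family $(q_j)$ of paths starting at $v$, none of which is an initial
segment of another.
\end{prop}
\begin{pf}
The functor $\Hom_R(-,\X(v))\cong\Hom(S_v(-),\X)$ is exact, which is i).
For each module $A$, the rule $q\mapsto qq_j$ on indices defines a
morphism $\bigoplus_jS_{t(q_j)}(A)\to S_v(A)$. It is a monomorphism,
since a path has at most one $q_j$ as an initial segment. Hence
$\Hom_R(A,\X(v))\to\Hom_R(A,\prod_j\X(t(q_j)))$ is onto. Take
$A=\prod_j\X(t(q_j))$ and lift the identity.
\end{pf}

\begin{defn}[{\cite[Definition 2.2]{EEG}}]
$Q$ is a \emph{source injective representation quiver} if, over every
ring, each representation satisfying i) and ii) at all vertices is
injective. The class of these quivers is denoted by $\I$.
\end{defn}

\section{Indecomposable injective representations}\label{indec}

Let $T$ be a tree, let $p$ be a finite or infinite path
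$v_0\to v_1\to\cdots$ starting at the root, and let $E$ be a module. We
write $E_p$ for the representation with $E$ at the vertices of $p$, the
identity on the arrows of $p$, and zero elsewhere. In the notation of
\cite{EEG} this is $e_*^w(E)$, where $w$ is the last vertex of $p$ or
the vertex at infinity determined by $p$.

\begin{thm}[{\cite[Proposition 3.1 and Theorem 3.2]{EEG}}]
The indecomposable injective objects of $(T,R\Mod)$ are, up to
isomorphism, the $E_p$ with $E$ an indecomposable injective module. The
path $p$ and the isomorphism class of $E$ are uniquely determined.
\end{thm}
\begin{pf}
Let $\X$ be indecomposable and injective. If $\X(u)$ and $\X(v)$ are
nonzero, the subrepresentations they generate have nonzero intersection.
So some vertex can be reached from both $u$ and $v$, and therefore $u$
and $v$ lie on a common path from the root. Moreover all the maps
$\X(a)$ are onto by ii). Hence the vertices at which $\X$ is nonzero are
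those of one finite or infinite path $p:v_0\to v_1\to\cdots$ from the
root. For an arrow $v_n\to v_{n+1}$ of $p$, the kernel of
$\X(v_n)\to\X(v_{n+1})$ is $K_\X(v_n)$. This is a subrepresentation
having zero intersection with the one generated by $\X(v_{n+1})\neq0$,
so it vanishes. Thus $\X\cong E_p$ with $E=\X(v_0)$, which is injective
by i).

Conversely, an arrow outside $p$ has its target outside $p$. So
$\Hom(\M,E_p)\cong\Hom_R(\varinjlim\M(v_n),E)$ for all $\M$, as observed
in \cite{EEG} for $A_\infty^+$. Direct limits are exact, so $E_p$ is
injective when $E$ is. Finally, $E_p$ and $E$ have the same endomorphism
ring, so one is indecomposable exactly when the other is. We recover $p$
as the support of $E_p$, and $E$ as its value at the root.
\end{pf}

\section{Injective representations of eventually straight
quivers}\label{suff}

\begin{defn}
An infinite path $v_0\to v_1\to\cdots$ is \emph{straight} if its
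vertices are distinct and each of them emits exactly one arrow of $Q$.
The quiver $Q$ is \emph{eventually straight} if every infinite path
becomes straight when a suitable finite initial segment is removed.
\end{defn}

Equivalently, $Q$ has no oriented cycles and each infinite path meets
only finitely many branch vertices. The same condition on infinite paths
occurs in the description of the semisimple Leavitt path algebras of
row-finite graphs \cite{AAPS}.

\begin{thm}\label{main}
Let $Q$ be eventually straight and let $R$ be any ring. A representation
of $Q$ is injective if and only if it satisfies i) and ii) at every
vertex. In other words, $Q\in\I$.
\end{thm}
\begin{pf}
Necessity is Proposition \ref{local}. Let $\X$ satisfy i) and ii), and
let $\X\subseteq\M$ be an injective envelope. We show that $\M=\X$.

By i) and ii), the module $K_\X(v)=\X(v)\cap K_\M(v)$ is injective. A
complement of it in $K_\M(v)$ is a subrepresentation of $\M$ which meets
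$\X$ in zero, and so vanishes. Thus $K_\M(v)\subseteq\X(v)$. It follows
that
\begin{equation}\tag{$*$}
\mbox{if $m\in\M(v)\setminus\X(v)$, then $am\notin\X(t(a))$ for some
arrow $a$ with $s(a)=v$.}
\end{equation}
Indeed, otherwise ii) gives $x\in\X(v)$ with $ax=am$ for all these
arrows, and then $m-x\in K_\M(v)\subseteq\X(v)$.

Suppose that $\M\neq\X$. Repeated use of $(*)$ gives an infinite path
$v_0\to v_1\to\cdots$ with $\M(v_n)\neq\X(v_n)$ for all $n$, and we may
assume that it is straight. By i) we have $\M(v_0)=\X(v_0)\oplus C$ with
$C\neq0$. The only paths starting at $v_0$ are the initial segments
$p_n:v_0\to v_n$. So the subrepresentation generated by $C$ is $p_nC$ at
$v_n$ and zero at all other vertices. Since each $v_n$ emits only one
arrow, $(*)$ shows inductively that $p_nc\notin\X(v_n)$ for all $n$ and
all nonzero $c\in C$. Hence this nonzero subrepresentation meets $\X$ in
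zero, a contradiction.
\end{pf}

\begin{cor}[{\cite[Theorems 4.2 and 5.3, Corollaries 5.4 and
5.5]{EEG}}]\label{cases}
The class $\I$ contains:
\begin{enumerate}
\item every right rooted quiver;
\item the lines $A_\infty^+\equiv\bullet\to\bullet\to\cdots$ and
$A_\infty^\infty\equiv\cdots\to\bullet\to\bullet\to\cdots$;
\item every forest in which each tree is, from some level on, a disjoint
union of copies of $A_\infty^+$.
\end{enumerate}
\end{cor}
\begin{pf}
In (1) there is no infinite path. In (2) every infinite path is
straight, and in (3) it is straight from the given level on.
\end{pf}

\begin{rem}
For a right rooted quiver the proof of Theorem \ref{main} ends as soon
as the infinite path appears, so $(*)$ is all that is needed. The two
complements have counterparts in \cite{EEG}. The kernel $K_\X(v)$ is
split off at the root of a tree in the proof of Theorem 3.2 there, and a
torsion free summand is split off in the proof of Theorem 5.3. The
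saving comes from working inside the envelope, where such complements
only have to be shown to vanish.
\end{rem}

\section{Quivers which are not source injective}\label{nec}

Two obstructions to membership in $\I$ are known. For a loop there is a
failure of divisibility \cite[Section 4]{EEG}, and for trees one can use
an infinite family of incomparable vertices \cite[Section 5]{EEO}. We
construct a representation which detects both on an arbitrary quiver.

\begin{thm}\label{converse}
A quiver belongs to $\I$ if and only if it is eventually straight.
\end{thm}
\begin{pf}
By Theorem \ref{main} we need only consider $Q\in\I$. Let $k$ be a
field. Call a $k$-valued function $f$ on the set of finite paths
starting at $v$ \emph{settled} if every infinite path starting at $v$
has a finite initial segment $p$ such that $f$ is constant on the paths
of the form $qp$. Any longer initial segment then has the same property.
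So the settled functions form a vector space $\X(v)$, which contains the
constants, and the rule $(af)(q)=f(qa)$ makes $\X$ a representation.

Given $f_a\in\X(t(a))$ for all arrows $a$ starting at $v$, define $f$ to
be $0$ on the trivial path and put $f(qa)=f_a(q)$. Then $f$ is settled
and $af=f_a$ for all $a$. As $k$ is a field, $\X$ satisfies i) and ii).
Hence $\X$ is injective.

Suppose that $c$ is an oriented cycle at $v$. The endomorphism
$q\mapsto q-qc$ of $S_v(k)$ is a monomorphism, as one sees from the
shortest paths occurring in a nonzero element. Applying $\Hom(-,\X)$ we
find $f\in\X(v)$ with $f-cf=1$. Then $f(c^n)-f(c^{n+1})=1$ for all $n$,
so the infinite path $\cdots ccc$ shows that $f$ is not settled. This
contradiction proves that $Q$ has no oriented cycles.

Suppose next that an infinite path $\cdots a_2a_1$, starting at $v$,
meets infinitely many branch vertices. Choose $n_1<n_2<\cdots$ and
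arrows $b_j\neq a_{n_j}$ with $s(b_j)=s(a_{n_j})$, and put
$q_j=b_ja_{n_j-1}\cdots a_1$. No $q_j$ is an initial segment of another.
By Proposition \ref{local} there is $f\in\X(v)$ such that $q_jf$ is the
constant $0$ for even $j$ and the constant $1$ for odd $j$. So the
values $f(q_j)$ alternate. But each initial segment of $\cdots a_2a_1$
is an initial segment of $q_j$ for all large $j$, and again $f$ is not
settled. Hence $Q$ is eventually straight.
\end{pf}

\section{Applications: barren trees and injective envelopes}\label{appl}

A tree is called \emph{barren} if its levels are finite and their
cardinalities are eventually constant (see \cite{EGOP,EEO}). The proof
of \cite[Corollary 5.5]{EEG} takes a barren tree to consist, from some
level on, of disjoint copies of $A_\infty^+$. This is the case covered
by Corollary \ref{cases}(3). The numerical definition admits further
trees, and for them the statement fails. A related defect in the
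description of noetherian quivers in \cite{EGOP} is already known; see
the introduction of \cite{Kr}.

\begin{ex}
Let $T$ have arrows $v_n\to v_{n+1}$ and $v_n\to w_n$ for $n\geq0$. Its
levels have $1,2,2,2,\ldots$ vertices, so it is barren. Over a field $k$
put
$$\X(v_n)=\bigoplus_{m\geq n}k\ \subset\ \Y(v_n)=\prod_{m\geq n}k,
\qquad \X(w_n)=\Y(w_n)=k.$$
The arrow $v_n\to v_{n+1}$ forgets the coordinate with index $n$, and
$v_n\to w_n$ projects onto it. Then $\X$ satisfies i) and ii). Every
nonzero element of $\Y(v_n)$ has nonzero image at some $w_m$, so $\Y$ is
a proper essential extension of $\X$. Thus $\X$ is not injective.
\end{ex}

The next result gives the exact range of validity. It also recovers the
theorem of \cite[Section 5]{EEO} that a non-barren tree in which each
vertex emits finitely many arrows is not in $\I$. Indeed, if such a tree
has finitely many branch vertices, then the sizes of its levels are
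eventually nonincreasing, and so it is barren.

\begin{cor}
Let $T$ be a tree in which each vertex emits finitely many arrows. Then
$T\in\I$ if and only if $T$ has finitely many branch vertices. A barren
tree is in $\I$ if and only if, from some level on, it is a (possibly
empty) disjoint union of copies of $A_\infty^+$.
\end{cor}
\begin{pf}
A tree with finitely many branch vertices is eventually straight. If
there are infinitely many, we can choose, one arrow at a time, an
infinite path from each of whose vertices infinitely many branch
vertices can be reached. No tail of this path is straight, so Theorem
\ref{converse} gives the first claim.

In a barren tree, every sufficiently high level emits as many arrows as
it has vertices. Such a level contains no branch vertex precisely when
each of its vertices emits exactly one arrow. This gives the second
claim.
\end{pf}

Finally, the computation of an envelope which precedes the treatment of
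$A_\infty^+$ in \cite{EEG} now becomes a consequence of it.

\begin{cor}[{\cite[Theorem 5.1]{EEG}}]
Let $E_0,E_1,\ldots$ be injective modules and let $E$ be an injective
envelope of $D=\bigoplus_iE_i$. Put $F_n=\bigoplus_{i<n}E_i$. Then
$E\to E/F_1\to E/F_2\to\cdots$ is an injective envelope of
$D\to D/F_1\to D/F_2\to\cdots$.
\end{cor}
\begin{pf}
Each $F_n$ is injective, so $E/F_n$ is injective, and
$E/F_n\to E/F_{n+1}$ is onto with injective kernel $E_n$. By Theorem
\ref{main} the first representation is injective. If
$F_n\subsetneq N\subseteq E$, write $N=F_n\oplus N'$. Then
$N'\cap D\neq0$, so $N/F_n$ has nonzero intersection with $D/F_n$. Thus
the inclusion is essential at each vertex, and hence is essential.
\end{pf}

\begin{rem}
The description of the Gorenstein injective representations in
\cite[Corollary 6.3]{EEG} is deduced there from the hypothesis $Q\in\I$.
We do not repeat that deduction. Theorem \ref{converse} determines the
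quivers which satisfy its hypothesis.
\end{rem}

\end{document}
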